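\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{geometry}
\usepackage{enumitem}
\usepackage[colorlinks,linkcolor=red!60!black,citecolor=green!60!black]{hyperref}

\let\emptyset=\varnothing
\newcommand{\NN}{\mathbb N}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\cl}{\operatorname{cl}}
\newcommand{\res}{{\upharpoonright}}
\newcommand{\eps}{\varepsilon}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\title{The Packing/Covering Conjecture fails for planar matroids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We construct two planar matroids on a countable ground set which admit no packing/covering partition. Hence the Packing/Covering Conjecture of Bowler and Carmesin and the general Matroid Intersection Conjecture are false for tame matroids, and even for graphic ones. The example comes from the ternary tree together with a matching on countably many of its ends.
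\end{abstract}

\maketitle

\section{Introduction}\label{s:intro}

Matroids are understood in the sense of \cite{BDKPW}, so their circuits and cocircuits may be infinite. We write $M\res X$ for the restriction of $M$ to $X$, and $M.X$ for the contraction of $M$ onto $X$. Let $(M_i\colon i\in\Theta)$ be a family of matroids on a common ground set $E$. A \emph{packing} consists of disjoint sets $S_i\subseteq E$ with $S_i$ spanning in $M_i$, and a \emph{covering} consists of sets $I_i$ with union $E$ and with $I_i$ independent in $M_i$. A set $X\subseteq E$ is \emph{packable} if $(M_i\res X\colon i\in\Theta)$ has a packing, and \emph{coverable} if $(M_i.X\colon i\in\Theta)$ has a covering. A \emph{packing/covering partition} splits $E$ into a packable and a coverable set. A pair $(M_1,M_2)$ has the \emph{intersection property} if there are a common independent set $I$ and a partition $E=E_1\sqcup E_2$ such that $I\cap E_j$ spans $E_j$ in $M_j$ for $j=1,2$.

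A matroid is \emph{tame} if each of its circuits meets each of its cocircuits in a finite set. A tame matroid is \emph{graphic} if all its finite minors are cycle matroids of graphs \cite{BCC}, and \emph{planar} if they are all cycle matroids of planar graphs. The class of planar matroids is closed under minors, duals and direct sums.

The Packing/Covering Conjecture of Bowler and Carmesin \cite{BC} asserts that every family of matroids has a packing/covering partition. They showed it to be equivalent to the assertion that every pair of matroids has the intersection property, which Nash-Williams had conjectured for finitary matroids, see \cite{AZ}. Our main result is that both statements fail among planar matroids.

\begin{thm}\label{thm:main}
There are isomorphic planar matroids $M_1$ and $M_2$ on a common countable ground set such that $(M_1,M_2)$ does not have the intersection property and $(M_1,M_2^*)$ has no packing/covering partition.
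\end{thm}

The failure can be made total, and one of the two matroids can be made as simple as one could wish.

\begin{cor}\label{cor:main}\leavevmode
\begin{enumerate}[label=\textup{(\roman*)}]
\item There is a pair of planar matroids on a non-empty countable ground set for which no non-empty set is packable or coverable.
\item There is a countable planar matroid $N$ and a direct sum $U$ of copies of $U_{1,2}$ such that $(N,U)$ does not have the intersection property.
\end{enumerate}
\end{cor}

These questions grew out of the packing and covering of graphs by spanning trees. Erde, Gollin, Jo\'o, Knappe and Pitz \cite{EGJKP} proved, for infinite $\lambda$, that a graph decomposes into $\lambda$ spanning trees once it has a packing and a covering by $\lambda$ spanning trees. In \cite{EGJKP2} they extended this to finite $\lambda$, and to all families of finitary and cofinitary matroids. What remains is to say when packings and coverings exist. For finite $\lambda$, no bound on the edge-connectivity guarantees a packing \cite{AT}. The criteria conjectured in \cite{BC} are of a different kind: a family should have a packing as soon as $(M_i.X\colon i\in\Theta)$ has a packing for every coverable set $X$, and a covering as soon as $(M_i\res X\colon i\in\Theta)$ has a covering for every packable set $X$. The pair in Corollary~\ref{cor:main}(i) satisfies both conditions and has neither a packing nor a covering.

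On the positive side there is the following theorem.

\begin{thm}[Jo\'o, \cite{Joo1,Joo2}]\label{thm:joo}
If every component of every matroid in a family on a countable ground set is finitary or cofinitary, then the family has a packing/covering partition.
\end{thm}

The intersection property is also known for a finitary and a cofinitary matroid of any size \cite{ACF}, and for certain pairs of tame matroids with a common decomposition along $2$-separations \cite{BCtrees}. On the negative side, the unrestricted conjectures were recently disproved in \cite{OpenAI}.\footnote{A proof of the unrestricted intersection conjecture is claimed in \cite{vdZ}. That claim is incompatible with \cite{OpenAI} and with Theorem~\ref{thm:main}.} The matroids in that counterexample are direct sums of uniform matroids. By Theorem~\ref{thm:joo}, some summand must have infinite rank and corank, and such a uniform matroid is never tame. This left open the tame case, which is the setting for the theory of graphic and representable infinite matroids. Theorem~\ref{thm:main} settles it. Our proof is independent of \cite{OpenAI} and uses no axioms beyond ZFC.

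The example is easy to describe. We add countably many ends of the ternary tree to it as vertices, and join these in pairs by new edges. For every $k$ there are then $k$ disjoint routes between the leftmost and the rightmost ray of the tree. But there are not infinitely many, since a route that uses a new edge has to follow some ray all the way to its end, and thereby blocks all but finitely many other routes. The same blocking effect will show that our graph carries a matroid $M$.

Some of the ingredients are borrowed. The matroids $M_1$ and $M_2$ are the two minors of $M$ that one uses to derive Tutte's linking theorem \cite{Tutte} from matroid intersection, and we compare separations by means of the connectivity function of Bruhn and Wollan \cite{BW}. Our graphs with limit points are close to the graph-like spaces of \cite{TV,BCC}, and the verification of the maximality axiom follows an argument of Bowler and Carmesin \cite{BCgames}. A phenomenon of the type `arbitrarily many but not infinitely many' was found by Kurkofka \cite{Kurkofka} for order-compatible paths in another planar graph built along ternary subdivision.

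In Section~\ref{s:limit} we give a sufficient condition for a graph with limit points to induce a graphic matroid. Section~\ref{s:tree} presents the example and checks this condition, and Section~\ref{s:main} contains the proofs of Theorem~\ref{thm:main} and Corollary~\ref{cor:main}. We close in Section~\ref{s:open} with an open problem.

\section{Matroids of graphs with limit points}\label{s:limit}

A \emph{limit graph} is a countable loopless graph $G=(V,E)$ together with a metric on $V$ such that, for every $\eps>0$, only finitely many edges have length at least~$\eps$. Here the \emph{length} of an edge is the distance between its endvertices. All topological terms refer to the metric space $V$. As $V$ is countable, every vertex has arbitrarily small clopen neighbourhoods.

For $U\subseteq V$ let $\delta(U)$ be the set of edges with exactly one endvertex in $U$, and for $P\subseteq E$ let $P[U]$ be the set of edges in $P$ with both endvertices in $U$. A set of edges is \emph{compact} if all its endvertices lie in a compact subset of $V$. Disjoint compact sets have positive distance, and so
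\begin{equation}\label{e:finite}
F\cap\delta(U)\text{ is finite whenever $F\subseteq E$ is compact and $U\subseteq V$ is clopen.}
\end{equation}

Given $P\subseteq E$, a \emph{$P$-partition} is a partition of $V$ into closed sets such that no edge of $P$ runs between two different classes. The common refinement of all $P$-partitions is again a $P$-partition. We call its classes the \emph{$P$-components}, and put
\[
\cl(P)=\{e\in E\colon\text{both endvertices of $e$ lie in the same $P$-component}\}.
\]
The following facts are immediate from the definition.
\begin{itemize}
\item If $P\subseteq P'$, then every $P$-component is contained in a $P'$-component.
\item The $(P+f)$-components arise from the $P$-components by merging those that contain an endvertex of $f$.
\item If $K$ is closed, then the $P[K]$-component of a vertex of $K$ is a subset of $K$.
\item A $P$-component cannot be partitioned into two or more closed sets with no edge of $P$ between different classes.
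\end{itemize}
Call a non-empty closed set $K\subseteq V$ \emph{coherent} if it cannot be partitioned into two or more closed sets with no edge of $G$ between different classes. Thus all $P$-components are coherent. We say that $G$ is \emph{narrow} if there is no $\eps>0$ for which $G$ has infinitely many pairwise disjoint coherent sets of diameter at least $\eps$. This is an analogue of the finitely Suslinian property of continua.

\begin{thm}\label{thm:matroid}
If $G$ is a narrow limit graph, then $\cl$ is the closure operator of a graphic matroid $M(G)$ on $E$.
\end{thm}

For the rest of this section let $G$ be a narrow limit graph. The proof rests on finding certificates both for $e\notin\cl(P)$ and for $e\in\cl(P)$.

\begin{lem}\label{lem:saturation}
If $A\subseteq V$ is closed, then so is the union of all $P$-components that meet~$A$.
\end{lem}

\begin{proof}
Let $x_i\to x$, where $x_i$ lies in a $P$-component $K_i$ that meets $A$. If one component occurs as $K_i$ for infinitely many $i$, then it contains $x$. Otherwise the diameters of the $K_i$ tend to $0$, because $G$ is narrow, and hence $x\in A$.
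\end{proof}

\begin{lem}\label{lem:cut}
If $e\notin\cl(P)$, then there is a clopen set $U$ with $e\in\delta(U)$ and $\delta(U)\cap P=\emptyset$.
\end{lem}

\begin{proof}
Let $A_0$ and $B_0$ be the two $P$-components containing the endvertices of $e$, and enumerate $V$ as $v_1,v_2,\dots$. Suppose that $A_{n-1}$ and $B_{n-1}$ are disjoint closed sets, each a union of $P$-components. The vertex $v_n$ avoids one of them, say $B_{n-1}$. Choose a closed neighbourhood $N$ of $v_n$ disjoint from $B_{n-1}$. Let $A_n$ be the union of the $P$-components meeting $A_{n-1}\cup N$, and let $B_n=B_{n-1}$. Then $A_n$ is disjoint from $B_n$, and it is closed by Lemma~\ref{lem:saturation}.

In the end, $U=\bigcup_n A_n$ and $\bigcup_n B_n$ partition $V$. Both are open, since $v_n$ is an interior point of $A_n$ or of $B_n$, and both are unions of $P$-components.
\end{proof}

\begin{lem}\label{lem:compact}
Any two vertices in the same $P$-component lie in the same $P[K]$-component for some compact set $K\subseteq V$. In particular, if $e\in\cl(P)$, then $e\in\cl(F)$ for some compact $F\subseteq P$.
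\end{lem}

\begin{proof}
For a clopen set $W$ and $x,y\in W$, write $x\sim_W y$ if there is a compact set $K\subseteq W$ containing $x$ and $y$ such that $x$ and $y$ lie in the same $P[K]$-component. This is an equivalence relation on $W$. The endvertices of any edge in $P$ are $\sim_V$-equivalent. So it suffices to show that the $\sim_V$-classes are closed, as they then form a $P$-partition. Suppose for a contradiction that $x_1,x_2,\dots$ lie in one $\sim_V$-class and converge to a vertex $t$ outside it.

Let $W$ be a clopen neighbourhood of $t$ with $x_1\notin W$. We claim that the vertices $x_i\in W$ fall into finitely many $\sim_W$-classes. For each such $x_i$, choose a compact set $K_i$ witnessing $x_i\sim_V x_1$, and let $L_i$ be the $P[K_i\cap W]$-component of $x_i$. Then $L_i$ is contained in the $\sim_W$-class of $x_i$, and in particular $t\notin L_i$.

The set $L_i$ contains an endvertex of an edge in $\delta(W)$. Indeed, by \eqref{e:finite} only finitely many $P[K_i\cap W]$-components inside $W$ contain an endvertex of an edge in $P[K_i]\cap\delta(W)$. Merging all of these with $V\setminus W$ turns the partition into $P[K_i\cap W]$-components into a $P[K_i]$-partition. In it, $x_i$ must lie in the same class as $x_1$, so $L_i$ is one of the merged components.

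The endvertices of edges in $\delta(W)$ do not accumulate at $t$: the lengths of the edges involved would tend to $0$, so that almost all of them would have both endvertices in $W$. Hence there is an $\eps>0$ such that every $L_i$ contains a vertex at distance at least $\eps$ from $t$, and almost all $L_i$ have diameter at least $\eps/2$. Inequivalent vertices $x_i$ give disjoint coherent sets $L_i$, so the claim follows from narrowness.

Now take clopen neighbourhoods $W_1\supseteq W_2\supseteq\cdots$ of $t$ which avoid $x_1$ and whose diameters tend to $0$. By the claim there are infinite sets $N_1\supseteq N_2\supseteq\cdots$ of indices such that the $x_i$ with $i\in N_k$ lie in $W_k$ and are pairwise $\sim_{W_k}$-equivalent. Pick $i_1<i_2<\cdots$ with $i_k\in N_k$, and compact sets $K'_k\subseteq W_k$ witnessing $x_{i_k}\sim_{W_k}x_{i_{k+1}}$. The set $K=\{t\}\cup\bigcup_k K'_k$ is compact, and all $x_{i_k}$ lie in one $P[K]$-component. Being closed, this component contains $t$. So $t\sim_V x_{i_1}$, a contradiction.
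\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:matroid}]
Call $I\subseteq E$ \emph{independent} if no $e\in I$ lies in $\cl(I-e)$. By the closure axioms of \cite{BDKPW}, $\cl$ is the closure operator of a matroid provided that it is extensive, monotone and idempotent, and has the following two properties.
\begin{itemize}
\item \emph{Exchange:} if $e\in\cl(P+f)\setminus\cl(P)$, then $f\in\cl(P+e)$.
\item \emph{Maximality:} every independent subset of a set $S\subseteq E$ extends to a maximal independent subset of $S$.
\end{itemize}
The first three properties are clear, and exchange follows from the description of the $(P+f)$-components. We prove maximality in three steps.

\smallskip
\emph{\textup{(a)} If $F$ is compact and $e\in\cl(P\cup F)$, then there is a minimal $F'\subseteq F$ with $e\in\cl(P\cup F')$.}
Consider a chain of subsets $F_j\subseteq F$ with $e\in\cl(P\cup F_j)$. If $e\notin\cl(P\cup\bigcap_j F_j)$, then by Lemma~\ref{lem:cut} there is a clopen $U$ such that $\delta(U)$ contains $e$ and avoids $P\cup\bigcap_j F_j$. By \eqref{e:finite}, $\delta(U)$ avoids $P\cup F_j$ for some $j$. Then $\{U,V\setminus U\}$ is a $(P\cup F_j)$-partition separating the endvertices of $e$, which is impossible. So Zorn's lemma applies.

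\smallskip
\emph{\textup{(b)} If $I\subseteq S$ is independent and $e\in\cl(S)$, then there is an independent set $I'$ with $I\subseteq I'\subseteq S$ and $e\in\cl(I')$.}
By Lemma~\ref{lem:compact} and (a), there is a compact $F'\subseteq S$ which is minimal with $e\in\cl(I\cup F')$. By minimality, no $g\in F'$ lies in $\cl(I\cup(F'-g))$. Suppose that some $f\in I$ lies in $\cl((I-f)\cup F')$. By (a) there is a minimal $F''\subseteq F'$ with $f\in\cl((I-f)\cup F'')$, and $F''\neq\emptyset$ since $I$ is independent. For $g\in F''$, exchange gives $g\in\cl(I\cup(F''-g))$, a contradiction. Thus $I'=I\cup F'$ is independent.

\smallskip
\emph{\textup{(c)} If $I\subseteq S$ is independent and $e\in I$, then there is a set $S'$ with $I\subseteq S'\subseteq S$ and $\cl(S')=\cl(S)$ such that $e\notin\cl(S'-e)$.}
By Lemma~\ref{lem:cut}, there is a clopen $U$ with $\delta(U)\cap I=\{e\}$. Consider the sets $R$ with $S\setminus\delta(U)\subseteq R\subseteq S-e$ and $e\notin\cl(R)$; one of them is $S\setminus\delta(U)$. By \eqref{e:finite}, a compact subset of the union of a chain of such sets is contained in a member of the chain. So by Lemma~\ref{lem:compact} the union is again such a set, and there is a maximal one, $R$ say. Every $g\in S\setminus(R+e)$ satisfies $e\in\cl(R+g)$, and hence $g\in\cl(R+e)$. Thus $S'=R+e$ is as required.

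\smallskip
Now let $I\subseteq S$ be independent, and enumerate $S$ as $e_1,e_2,\dots$. Applying (b) and (c) in turn, we find independent sets $I=I_0\subseteq I_1\subseteq\cdots$ and sets $S=S_0\supseteq S_1\supseteq\cdots$ with $I_n\subseteq S_n$ and $\cl(S_n)=\cl(S)$, such that $e_n\in\cl(I_n)$, and such that $e_n\notin\cl(S_n-e_n)$ whenever $e_n\in I_n$. The set $B=\bigcup_n I_n$ is contained in every $S_n$, and $S\subseteq\cl(B)$. If $e_n\in B$, then $e_n\in I_n$, since $e_n\in\cl(I_n)$ and all $I_m$ are independent. Hence $e_n\notin\cl(B-e_n)$. So $B$ is a maximal independent subset of $S$, and we have a matroid $M(G)$.

By Lemma~\ref{lem:compact}, every circuit of $M(G)$ is compact. If $D$ is a cocircuit, then $E\setminus D$ is not spanning, so by Lemma~\ref{lem:cut} there is a clopen $U$ with $\emptyset\neq\delta(U)\subseteq D$. As $E\setminus\delta(U)$ is not spanning either, $D=\delta(U)$. Thus $M(G)$ is tame by \eqref{e:finite}.

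Finally, consider a minor with finite ground set $E_0$, obtained by contracting $P$ and deleting the remaining edges outside $E_0$. Let $G(P,E_0)$ be the finite graph with edge set $E_0$ in which every endvertex is replaced by its $P$-component; it may have loops. For $E'\subseteq E_0$, the $(P\cup E')$-components arise from the $P$-components by merging along the edges of $E'$. Hence the minor is the cycle matroid of $G(P,E_0)$.
\end{proof}

\section{A ternary tree with edges between its ends}\label{s:tree}

For $n\geq0$ let $Q_n=\{q\in3^{-n}\ZZ\colon|q|<\frac12\}$, and let $Q=\bigcup_n Q_n$. We say that $q\in Q$ is \emph{born} at the least $n$ with $q\in Q_n$. From now on, $G=(V,E)$ denotes the following graph; see Figure~\ref{fig}.
\begin{itemize}
\item For $n\geq0$ and $q\in Q_n$ there is a \emph{tree vertex} $(q,n)$ of \emph{level} $n$. For $q\in Q$ there is a \emph{tip} $(q,\infty)$. In both cases we call $q$ the \emph{position} of the vertex.
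\item For $n\geq1$ and $q\in Q_{n-1}$, the vertex $(q,n-1)$ is joined by \emph{tree edges} of level $n$ to $(q-3^{-n},n)$, $(q,n)$ and $(q+3^{-n},n)$.
\item If $q$ and $q+3^{-n}$ are both born at $n$, then their tips are joined by a \emph{chord} of level $n$.
\end{itemize}
We place $(q,n)$ at the point $(q,3^{-n})$ of the plane and $(q,\infty)$ at the point $(q,0)$, and give $V$ the Euclidean metric. There are finitely many edges of level $n$, all shorter than $3^{1-n}$, so $G$ is a limit graph.

\begin{figure}[ht]
\begin{tikzpicture}[x=0.48cm,y=1cm]
\foreach \s in {-1,0,1} {\draw (0,3) -- (9*\s,2);}
\foreach \i in {-1,0,1} {\foreach \s in {-1,0,1} {\draw (9*\i,2) -- (9*\i+3*\s,1.2);}}
\foreach \i in {-4,...,4} {\foreach \s in {-1,0,1} {\draw (3*\i,1.2) -- (3*\i+\s,0.6);}}
\foreach \j in {-13,...,13} {\draw[dotted] (\j,0.6) -- (\j,0);}
\foreach \i in {-4,...,3} {\draw (3*\i+1,0) to[bend right=80] (3*\i+2,0);}
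\foreach \j in {-6,3} {\draw (\j,0) to[bend right=80] (\j+3,0);}
\draw[very thick] (-13,0.6) -- (-12,1.2) -- (-9,2) -- (0,3) -- (9,2) -- (12,1.2) -- (13,0.6);
\foreach \j in {-13,...,13} {\draw[fill=white] (\j,0) circle (1.5pt);}
\node at (-11,2.1) {$R^-$};
\node at (11,2.1) {$R^+$};
\end{tikzpicture}
\caption{The edges of $G$ of level at most $3$. Dotted lines stand for tails of columns, and white vertices are tips.}\label{fig}
\end{figure}

The tree vertices and tree edges form a ternary tree $T$ with root $(0,0)$. Tree vertices are isolated points of $V$. Each tip is incident with at most one edge, which is a chord. The \emph{column} $C_q$ is the set of all vertices with position $q$. It consists of a ray of $T$ and its limit $(q,\infty)$. A \emph{tail} of $C_q$ is a set $\{(q,m)\colon n\leq m<\infty\}$ with $q\in Q_n$.

An edge \emph{jumps over} a real number if this number lies strictly between the positions of its endvertices. For an edge of level $n$, these positions are equal or consecutive in $Q_n$. Therefore
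\begin{equation}\label{e:jump}
\text{every edge that jumps over a point of $Q_n$ has level less than $n$.}
\end{equation}

For $q\in Q_n$, the \emph{box} $B(q,n)$ consists of $(q,n)$, its descendants in $T$, and the tips whose positions are at distance less than $3^{-n}/2$ from $q$. Equivalently, it is the set of vertices placed in the rectangle $[q-3^{-n}/2,\,q+3^{-n}/2]\times[0,3^{-n}]$. The boxes $B(q,n)$ with $q\in Q_n$ and the singletons of levels less than $n$ form a finite partition of $V$ into closed, and hence clopen, sets. For fixed $q$, the boxes $B(q,n)$ form a neighbourhood base at $(q,\infty)$. Every path in $T$ that enters $B(q,n)$ from outside passes through $(q,n)$, and so
\begin{equation}\label{e:tail}
\text{a subtree of $T$ with $(q,\infty)$ in its closure contains a tail of $C_q$.}
\end{equation}

The next proposition is the heart of the construction.

\begin{prop}\label{prop:narrow}
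The limit graph $G$ is narrow.
\end{prop}

\begin{proof}
Suppose that $\mathcal K$ is an infinite family of pairwise disjoint coherent sets of diameter at least $\eps$. Only finitely many vertices are placed higher than $\eps/2$, so we may assume that no member of $\mathcal K$ contains one. The positions occurring in each member then form a set of diameter at least $\eps/2$. Choose $n$ with $3^{-n}<\eps/10$. Passing to an infinite subfamily, we find consecutive points $a<b$ of $Q_n$ such that every member of $\mathcal K$ has a vertex with position less than $a$ and a vertex with position greater than $b$. Let $\Sigma$ be the set of vertices with position in the open interval $(a,b)$.

Let $g=(a+b)/2$, and note that $g\notin Q$. For $m>n$, the points of $Q_m$ closest to $g$ are $g\pm3^{-m}/2$. Both are born at $m$ and lie in $(a,b)$. Hence all but finitely many edges jumping over $g$ are chords with both endvertices in $\Sigma$. Each member of $\mathcal K$ contains both endvertices of some edge jumping over $g$, since otherwise its vertices to the left and to the right of $g$ would show that it is not coherent. So some $K\in\mathcal K$ contains both endvertices of a chord $c$ inside $\Sigma$.

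We claim that $K$ contains a tail of $C_q$ for some $q\in Q\cap(a,b)$. Suppose not, and consider the components of the graph $G[K]$ in the ordinary sense. Each is a subtree of $T$, a single chord or a single tip. By \eqref{e:tail}, those contained in $\Sigma$ have closed vertex sets, and $c$ is one of them. Let $K_0$ be the set of vertices in the other components. It is non-empty, as $K\not\subseteq\Sigma$. If we show that $K_0$ is closed, then we have contradicted the coherence of $K$.

A point in the closure of $K_0$ but not in $K_0$ lies in $K\setminus K_0\subseteq\Sigma$, and so it is a tip $(q,\infty)$ with $q\in(a,b)$. Choose $m$ with $B(q,m)\subseteq\Sigma$. A chord of level greater than $n$ has no endvertex with position $a$ or $b$, and by \eqref{e:jump} it jumps over neither. So only finitely many chords have exactly one endvertex in $\Sigma$, and $K_0\cap\Sigma$ contains only finitely many tips. Thus $(q,\infty)$ is a limit of tree vertices in $K_0\cap B(q,m)$. The component of any such vertex leaves $B(q,m)$, and therefore contains $(q,m)$. So all these vertices lie in a single subtree of $G[K]$, which contains a tail of $C_q$ by \eqref{e:tail}. This is contrary to our assumption, and the claim is proved.

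Fix $q$ as in the claim. Since $K$ is closed, $C_q\setminus K$ is finite. Every other member of $\mathcal K$ has vertices on both sides of $q$. Being coherent, it either meets $C_q\setminus K$ or contains the endvertices of an edge jumping over $q$. By \eqref{e:jump} there are only finitely many such edges, so $\mathcal K$ is finite, a contradiction.
\end{proof}

By Theorem~\ref{thm:matroid} we obtain a graphic matroid $M=M(G)$.

\begin{prop}\label{prop:planar}
The matroid $M$ is planar.
\end{prop}

\begin{proof}
We have to show that the graph $G(P,E_0)$ from the proof of Theorem~\ref{thm:matroid} is planar whenever $E_0$ is finite and disjoint from $P$.

Let $G_n$ be obtained from $G$ by identifying each box $B(q,n)$ with $q\in Q_n$ to a single vertex. Apart from loops, $G_n$ consists of the levels $0,\dots,n$ of $T$ and of chords between the leaves of this finite tree. No two chords of $G$ have interlacing positions, because by \eqref{e:jump} a chord does not jump over the position of an endvertex of a chord of the same or a smaller level. So no two chords interlace in $G_n$. Drawing the tree above a line through its leaves and the chords below it, we see that every finite subgraph of $G_n$ is planar.

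By Lemma~\ref{lem:compact} there is a compact set $K$, containing all endvertices of edges in $E_0$, such that two of these endvertices lie in the same $P$-component if and only if they lie in the same $P[K]$-component. Let $L_1,\dots,L_r$ be the $P[K]$-components containing them. These are disjoint compact sets, so for large $n$ no box $B(q,n)$ meets two of them. Their images in $G_n$ are then disjoint. Each image is connected by edges of $P$, since otherwise $L_i$ would split into closed sets with no edge of $P[K]$ between them. Hence $G(P,E_0)$ is a minor of a finite subgraph of $G_n$.
\end{proof}

\section{The counterexample}\label{s:main}

Let $R^-$ and $R^+$ be the leftmost and the rightmost ray of $T$, that is, the rays through the vertices $(\min Q_n,n)$ and $(\max Q_n,n)$ respectively. They meet only in the root. Their positions converge to $-\frac12$ and $\frac12$, so every subset of $V(R^-)\cup V(R^+)$ is closed in $V$. Put $X=E(R^-)$, $Y=E(R^+)$ and $Z=E\setminus(X\cup Y)$, and define two matroids on $Z$ by
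\[
M_1=(M/X)\res Z\qquad\text{and}\qquad M_2=(M/Y)\res Z.
\]
Both are planar by Proposition~\ref{prop:planar}, and the reflection $q\mapsto-q$ shows that they are isomorphic. The sets $X$ and $Y$ are independent in $M$. So $I\subseteq Z$ is a common independent set of $M_1$ and $M_2$ if and only if both $X\cup I$ and $Y\cup I$ are independent in $M$.

For $S\subseteq E$, let $\nu(S)\in\NN\cup\{\infty\}$ be the number of elements of $S$ outside a base of $M\res S$. This is the rank of $(M\res S)^*$, so it does not depend on the base. Clearly $\nu$ is monotone. We show that $\nu(X\cup Y\cup I)$ is finite for every common independent set $I$, but is not bounded.

\begin{lem}\label{lem:finite}
Every common independent set $I$ of $M_1$ and $M_2$ satisfies $\nu(X\cup Y\cup I)<\infty$.
\end{lem}

\begin{proof}
An $I$-component that meets both $R^-$ and $R^+$ either contains the root or has diameter at least $\frac23$. By Proposition~\ref{prop:narrow} there are only finitely many such components. Moreover, no $I$-component contains two vertices of $R^+$, since an edge $e$ of $R^+$ between them would lie in $\cl((Y\cup I)-e)$. Hence $R^+$ has a subray $R'$ such that no $I$-component meets both $R^-$ and $R'$. Let $Y'=E(R')$. As $Y\setminus Y'$ is finite, it suffices to show that $S=X\cup Y'\cup I$ is independent.

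Let $K^-$ and $K^+$ be the unions of the $I$-components that meet $R^-$ and $R'$ respectively. They are disjoint, and they are closed by Lemma~\ref{lem:saturation}. Let $e\in S$, and suppose first that the endvertices of $e$ lie outside $K^+$, so that $e\in X\cup I$. The set $K^-$ and the $I$-components outside it form an $(X\cup I)$-partition. Therefore $K^+$ is a union of $((X\cup I)-e)$-components. Merging these into the single class $K^+$ gives an $(S-e)$-partition. It separates the endvertices of $e$, because $X\cup I$ is independent. Thus $e\notin\cl(S-e)$. Otherwise both endvertices of $e$ lie in $K^+$, and we argue in the same way with $Y'\cup I$ in place of $X\cup I$ and with the roles of $K^-$ and $K^+$ exchanged.
\end{proof}

\begin{lem}\label{lem:unbounded}
For every $k\geq1$ there is a common independent set $J$ of $M_1$ and $M_2$ with $\nu(X\cup Y\cup J)\geq k$.
\end{lem}

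\begin{proof}
Let $m=2k+1$. Let $H$ be the finite graph whose vertices are the tree vertices of level at most $m$ and the tips with position in $Q_m$. Its edges are the edges of $G$ of level at most $m$, and for each $q\in Q_m$ an auxiliary edge from $(q,m)$ to $(q,\infty)$, which stands for the rest of the column $C_q$.

For $2\leq n\leq m$ we define a path $L_n$ in $H$ that visits all vertices of level $n-1$ from left to right. Let $q<r$ be consecutive points of $Q_{n-1}$, and put $q'=q+3^{-n}$ and $r'=r-3^{-n}$. From $(q,n-1)$, the path goes to $(q',n)$, follows the column of $q'$ to its tip, takes the chord to $(r',\infty)$, follows the column of $r'$ back to $(r',n)$, and goes on to $(r,n-1)$. Thus $L_n$ joins $R^-$ to $R^+$ and avoids the root.

A vertex lies on $L_n$ only if its level is $n-1$ or its position is born at $n$. So each vertex lies on at most two of the $2k$ paths $L_n$. By Menger's theorem, $H-(0,0)$ contains $k$ disjoint paths from $R^-$ to $R^+$, each meeting $R^-\cup R^+$ only in its endvertices. Let $J_1,\dots,J_k\subseteq Z$ be their edge sets, with each auxiliary edge replaced by the edges of the column tail for which it stands, and let $J=J_1\cup\dots\cup J_k$.

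The union of $R^-$ and the $k$ paths is a tree. Deleting any edge $e\in X\cup J$ therefore divides the endvertices of the edges in $X\cup J$ into two disjoint sets which separate the endvertices of $e$ and have no other edge of $X\cup J$ between them. Here we keep each tip together with all but finitely many vertices of its column, whenever a tail of that column is used. Each of the two sets is a union of finitely many points, finitely many column tails with their tips, and possibly a subray of $R^-$, so it is closed. With singletons for all other vertices we obtain an $((X\cup J)-e)$-partition. Hence $X\cup J$ is independent, and by symmetry so is $Y\cup J$.

Finally, pick $f_i\in J_i$ for each $i$, and let $S=(X\cup Y\cup J)\setminus\{f_1,\dots,f_k\}$. Both endvertices of each $f_i$ lie in the $S$-component of the root. So $S$ spans $X\cup Y\cup J$, which gives $\nu(X\cup Y\cup J)\geq k$.
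\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Suppose that $I$ and $Z=Z_1\sqcup Z_2$ witness the intersection property for $(M_1,M_2)$. Put $S_1=X\cup Z_1$ and $S_2=Y\cup Z_2$. Then $B_1=X\cup(I\cap Z_1)$ is a base of $M\res S_1$, and $B_2=Y\cup(I\cap Z_2)$ is a base of $M\res S_2$. By Lemma~\ref{lem:finite}, the number $\ell=\nu(B_1\cup B_2)$ is finite.

Let $J$ be given by Lemma~\ref{lem:unbounded} for $k=\ell+1$. Extend $X\cup(J\cap Z_1)$ to a base $B_1'$ of $M\res S_1$, and $Y\cup(J\cap Z_2)$ to a base $B_2'$ of $M\res S_2$. For $A\subseteq S_2$, both $\nu(B_1\cup A)$ and $\nu(B_1'\cup A)$ equal the number of elements of $A$ outside a base of $(M/S_1)\res A$. The same holds with the indices exchanged. Therefore
\[
\ell=\nu(B_1\cup B_2)=\nu(B_1'\cup B_2)=\nu(B_1'\cup B_2')\geq\nu(X\cup Y\cup J)\geq\ell+1,
\]
a contradiction.

The second assertion follows by the translation of Bowler and Carmesin \cite{BC}, which we recall. Suppose that $Z=Z_1\sqcup Z_2$, that $(A_1,A_2)$ is a packing of $(M_1\res Z_1,M_2^*\res Z_1)$, and that $(D_1,D_2)$ is a covering of $(M_1.Z_2,M_2^*.Z_2)$. Since $M_2^*\res Z_1=(M_2.Z_1)^*$, the set $A_1\subseteq Z_1\setminus A_2$ is independent in $M_2.Z_1$. Since $M_2^*.Z_2=(M_2\res Z_2)^*$, the set $D_1\supseteq Z_2\setminus D_2$ is spanning in $M_2\res Z_2$. Choose a base $I_1\subseteq A_1$ of $M_1\res Z_1$ and a base $I_2\subseteq D_1$ of $M_2\res Z_2$. Then $I_1\cup I_2$ is independent in both $M_1$ and $M_2$, and it witnesses the intersection property, which is impossible.
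\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:main}]
(i) We use two standard facts about a pair of matroids, see \cite{AZ,BC}. First, any union of packable sets is packable: well-order the sets, and treat each element as the packing of the first set containing it does. Second, if $W$ is packable and $W'$ is packable after contracting $W$, then $W\cup W'$ is packable. A set is coverable for a pair if and only if it is packable for the pair of duals. So the same facts hold for coverable sets, with deletion in place of contraction.

In the pair $(M_1,M_2^*)$, contract the largest packable set $W$, and then delete the largest coverable set $W^*$ of the resulting pair. This leaves a pair of planar matroids. Its ground set is non-empty, for otherwise $W$ and $W^*$ would form a packing/covering partition. By the maximality of $W$ it has no non-empty packable set, and by the maximality of $W^*$ it has no non-empty coverable set.

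(ii) Again we follow \cite{BC}. Let $N=M_1\oplus M_2^*$, on the ground set $Z\times\{1,2\}$, and let $U$ have a component $U_{1,2}$ on each pair $\{z\}\times\{1,2\}$. Suppose that $I$ and $Z\times\{1,2\}=E_N\sqcup E_U$ witness the intersection property for $(N,U)$. Let $Z_c$ be the set of those $z$ whose pair meets $E_U$, and let $Z_p=Z\setminus Z_c$. For $z\in Z_c$, the pair of $z$ contains exactly one element of $I$, and this element lies in $E_U$. So $I\cap E_N$ is a base of $N\res(Z_p\times\{1,2\})$ with at most one element in each pair, which makes $Z_p$ packable for $(M_1,M_2^*)$. The set $I\cap E_U$ is independent in $N.(Z_c\times\{1,2\})$ and meets the pair of every $z\in Z_c$, which makes $Z_c$ coverable. This contradicts Theorem~\ref{thm:main}.
\end{proof}

\section{An open problem}\label{s:open}

Our counterexample to the Packing/Covering Conjecture consists of two different matroids, a minor of $M$ and a minor of $M^*$. The spanning tree problems in \cite{EGJKP} concern copies of a single matroid. So it is natural to ask: does every family of finitely many copies of one countable graphic matroid have a packing/covering partition? By Theorem~\ref{thm:joo} the answer is positive for finitary and for cofinitary matroids. Our method does not seem to apply, as it depends on comparing $M$ with its own dual.

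We also do not know whether Theorem~\ref{thm:main} can be witnessed by the $\Psi$-matroids of locally finite graphs from \cite{BCgames}, in which circuits may pass through a prescribed set $\Psi$ of ends. In $G$, the chords are attached to the ends themselves, and the proof of Proposition~\ref{prop:narrow} relies on this.

\end{document}
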